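\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\vol}{vol}

\title{Equidistribution of shapes of periodic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dang, Gargava and Li proved that the shapes of periodic tori in $\SL(3,\R)/\SL(3,\Z)$ are dense. We prove that the shapes of all the tori of discriminant $D$ equidistribute, with a power saving, when $D\to\infty$ has its prime factors in a fixed finite set. This is unconditional for square $D$. In general we assume Leopoldt's conjecture, and we show that equidistribution implies it in return. We also prove equidistribution in every degree, for orders sorted by conductor.
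\end{abstract}
\maketitle

\section{Introduction}

This paper is about the distribution of the shapes of periodic tori.

Let $n\ge3$ and $r=n-1$. Let $A$ be the positive diagonal subgroup of $\SL(n,\R)$, let $\fa\simeq\R^r$ be its Lie algebra, and let $M$ be the group of diagonal sign matrices of determinant one. A \emph{periodic torus} is a compact $A$-orbit in $\SL(n,\R)/\SL(n,\Z)$ or in $M\backslash\SL(n,\R)/\SL(n,\Z)$. Its \emph{shape} is its lattice of periods up to scaling. This is a point of $\cX=\SL(r,\R)/\SL(r,\Z)$, a space with an invariant probability measure $\mu$.

The diagonal matrices that map a lattice of the torus into itself form an order in a totally real field of degree $n$. The \emph{discriminant} of the torus is the discriminant of this order. The shape of an order is that of its logarithmic unit lattice.

\textbf{Why go beyond density?}
The question goes back to Margulis and Gromov, and shapes sorted by discriminant are conjectured to equidistribute \cite{Rez,CRH}. For $n=3$, Cusick \cite{Cus} and David--Shapira \cite{DS} found curves in the closure of the set of shapes, and Corso--Rodriguez Hertz \cite{CRH} showed that the set is unbounded. Dang, Gargava and Li proved that it is dense \cite{DGL}, and have since extended density to arbitrary rank \cite{DGL2}. Density says nothing about a typical torus, and \cite{DGL} asks for an equidistribution theorem in some natural ordering. We prove such theorems.

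\textbf{Main results:}
Throughout, $S$ is a finite nonempty set of primes, and an \emph{$S$-number} is a positive integer whose prime factors lie in $S$. Give $\cX$ the metric coming from a right-invariant Riemannian metric on $\SL(r,\R)$. For $F:\cX\to\R$, let $\|F\|$ be the sum of $\sup|F|$ and the Lipschitz constant of $F$. The \emph{discrepancy} of a finite, possibly weighted, family of shapes is
\[
\sup_{\|F\|\le1}\Big|\text{average of $F$ over the family}-\int_{\cX}F\,d\mu\Big|.
\]
A sequence of families \emph{equidistributes} if the discrepancy tends to $0$.

Leopoldt's conjecture for a totally real field at a prime $p$ says that the $p$-adic regulator is nonzero. For abelian fields it is a theorem of Brumer \cite{Bru}.

\begin{theorem}\label{th:cubic}
Let $n=3$ and let the $S$-number $D$ be the discriminant of a periodic torus. Suppose that $D$ is a square or, more generally, that the cubic fields containing an order of discriminant $D$ satisfy Leopoldt's conjecture at the primes of $S$. Then the shapes of all periodic tori of discriminant $D$ in $M\backslash\SL(3,\R)/\SL(3,\Z)$ have discrepancy $O(D^{-\delta})$. Here $\delta>0$ and the implied constant depend only on $S$.

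This remains true if the tori are weighted by volume, or if each order is counted once. All three statements also hold in $\SL(3,\R)/\SL(3,\Z)$.
\end{theorem}

The case $D=3^{2k}$ already contains both density theorems of \cite{DGL}. It also makes them quantitative: any ball of radius $\eps$ centred in a given compact subset of $\cX$ contains the shape of a torus of discriminant $O(\eps^{-C})$, with $C$ absolute.

The hypothesis on the regulator is necessary.

\begin{theorem}\label{th:converse}
Let $K$ be a totally real cubic field and $p$ a prime. The shapes of the orders of index $p^k$ in $K$ equidistribute as $k\to\infty$ if and only if $K$ satisfies Leopoldt's conjecture at $p$.
\end{theorem}

In higher degree we sort the orders $R$ by their \emph{conductor}, by which we mean the least integer $N\ge1$ with $N\cO_K\subset R$.

\begin{theorem}\label{th:all}
Let $K$ be a totally real field of degree $n\ge3$ that satisfies Leopoldt's conjecture at the primes of $S$, for instance any real abelian field. As $N\to\infty$ through $S$-numbers, the shapes of all orders of $K$ of conductor dividing $N$ equidistribute. If $n\ne4$, the discrepancy is $O(N^{-\delta})$ for some $\delta>0$. The same holds for the lattices of totally positive units, which are the period lattices in $\SL(n,\R)/\SL(n,\Z)$.
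\end{theorem}

Real abelian fields exist in every degree, so this implies density in arbitrary rank. Our last result allows arbitrary prime factors. A cubic field has $\asymp X^{1/2}$ orders of discriminant at most $X$ \cite{DW}. In a cyclic field, every open set of shapes attains this exponent.

\begin{theorem}\label{th:count}
Let $K$ be a cyclic cubic field and $U\subset\cX$ a nonempty open set. The number of orders of $K$ with discriminant at most $X$ and shape in $U$ is $X^{1/2+o(1)}$.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item We do not prove the full conjecture, in which all discriminants up to $X$ are taken together. In our equidistribution theorems $S$ is fixed, so only finitely many fields occur.
\item All shapes here are multiplicative. Bhargava and Harron \cite{BH} proved equidistribution for the additive shapes of rings of integers in degrees $3$, $4$ and $5$.
\end{enumerate}
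\end{rem}

\textbf{Sketch of the proof:}
The $p$-adic logarithm turns the units of an order $R$ into something close to the additive group $R/\Z$. Under Leopoldt's conjecture, automorphisms of the unit lattice therefore act on additive lattices. They need not carry rings to rings. They do so if $R$ lies between $\Z+p^{2a+t}\cO_K$ and $\Z+p^a\cO_K$ and the automorphism is trivial modulo a power of $p$ slightly larger than $p^t$.

We show by counting that almost every order has this form with $t$ small. Our family of unit lattices is thus almost invariant under a congruence subgroup of small level, and the spectral gap for Hecke operators gives equidistribution. In degree four $t$ is typically large. There we replace $\cO_K$ by a varying order, whose shape must be kept away from the cusp.

\subsection{Some side remarks}
\begin{enumerate}
\item The idea of moving shapes by passing to suborders of $S$-number index comes from \cite{DGL}, where it is traced to Solan--Yifrach \cite{SY}. We have not seen the proof in \cite{DGL2}, and claim no priority for using $p$-adic logarithms or Hecke operators in this problem.
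\item Lattices between $\Z+p^{2a}\cO_K$ and $\Z+p^a\cO_K$ are automatically rings. Brakenhoff \cite{Bra} and Isham \cite{Ish} used this to construct many orders. For upper bounds by index see \cite{KMT}. Our upper bound by conductor uses triangular bases, as \cite{KMT} does, and a count suggested by the dimension formula for affine Springer fibres \cite{KL}.
\end{enumerate}

\section{Background}

\subsection{Number theoretic preliminaries}
We regard a totally real field $K$ as a subring of $\R^n$ by ordering its embeddings, and write $\cO=\cO_K$. Implied constants may depend on $K$ and $S$. For a unit $u$ put $\psi(u)=(\log|u_i|)_i\in\fa$. For an order $R$ put $\Lambda(R)=\psi(R^\times)$. Let $\Lambda=\Lambda(\cO)$, and let $\Lambda^+\supset2\Lambda$ be the image of the totally positive units of $\cO$. Note that $R^\times=R\cap\cO^\times$.

An \emph{$S$-order} is an order whose index in $\cO$ is an $S$-number. To choose one is to choose, independently for each $p\in S$, a $\Z_p$-order $R_p$ in $K_p=K\otimes\Q_p$.

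A $\Z_p$-order $R$ is determined by its image $\bar R$ in the $r$-dimensional space $V_p=K_p/\Q_p$. If $R\subset B$ are $\Z_p$-orders, write
\[
\bar B/\bar R\simeq\bigoplus_{i=1}^r\Z/p^{a_i},\qquad 0\le a_1\le\dots\le a_r .
\]
We call $a$ the \emph{type} and $a_r-2a_1$ the \emph{defect} of $R$ in $B$. When $B$ is not mentioned it is $\cO_p$.

Fix a splitting $B=\Z_p\oplus W$. For a basis $v$ of $W$, define $c_{ij}^l(v)$ by $v_iv_j\in\Z_p+\sum_lc_{ij}^l(v)v_l$. These are regular functions on $\GL_r$. The lattice $\Z_p+\sum_i\Z_pp^{a_i}v_i$ is a ring if and only if
\begin{equation}\label{eq:ring}
|c_{ij}^l(v)|\le|p|^{a_l-a_i-a_j}\qquad\text{for all }i,j,l .
\end{equation}
This is automatic when $a_r\le2a_1$. For a Haar-random basis, the lattice is uniformly distributed among the lattices of type $a$, whose number is $\asymp p^{\sum_{j<i}(a_i-a_j)}$.

Define $\lambda_p:\Lambda\to V_p$ by $\lambda_p(\psi(u))=\log_pu \bmod\Q_p$. Since $\log_pu$ has trace zero, Leopoldt's conjecture says that $\lambda_p$ extends to an isomorphism $\Lambda\otimes\Q_p\to V_p$. When it holds, we identify these two spaces.

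\subsection{Periodic tori with a given order}\label{ss:tori}
Let $n=3$. The tori in $M\backslash\SL(3,\R)/\SL(3,\Z)$ with order $R$ have period lattice $\Lambda(R)$. They correspond to the $K^\times$-classes of lattices in $K$ with multiplier ring $R$ \cite{ELMV}.

By \cite[Main Theorems 1 and 3]{Mar}, there are $2^{g(R)}|\mathrm{Pic}(R)|$ such classes, where $g(R)$ is the number of primes of $R$ at which $R$ is not Gorenstein. The ring $R_p$ fails to be Gorenstein exactly when $R_p=\Z_p+pR'$ for some order $R'$ \cite[\S5]{GGS}, and it is then local. Put
\[
w(R)=2^{g(R)}\prod_p[\cO_p^\times:R_p^\times].
\]
By the class number formula for orders \cite[I.12.12]{Neu}, the number of tori with order $R$ is $h_Kw(R)/[\Lambda:\Lambda(R)]$.

Each of them is covered by $4/[\Lambda(R):\Lambda(R)\cap\Lambda^+]$ tori of $\SL(3,\R)/\SL(3,\Z)$. So the latter space has $4h_Kw(R)/[\Lambda:\Lambda(R)\cap\Lambda^+]$ tori with order $R$, and their period lattice is $\Lambda(R)\cap\Lambda^+$. In either space, the total volume of these tori is $w(R)$ times a constant depending on $K$.

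\section{Shapes in orbits of a congruence subgroup}

For a lattice $\Delta\subset\fa$, let $\min(\Delta)$ be the length of a shortest nonzero vector, and put
\[
H(\Delta)=\mathrm{covol}(\Delta)^{1/r}/\min(\Delta),\qquad
\Gamma(\Delta,m)=\{\gamma\in\SL(\Delta):\gamma\equiv1\bmod m\}.
\]

For positive integers $1=b_1\mid b_2\mid\dots\mid b_r$, let $T_b$ be the Hecke operator that averages a function on $\cX$ over the sublattices with quotient $\bigoplus\Z/b_i$. We use the following form of the spectral gap \cite[\S1]{COU}: there is $\theta=\theta(r)>0$ such that $T_b$ has norm $O(b_r^{-\theta})$ on the functions of mean zero in $L^2(\cX)$.

\begin{lem}\label{le:hecke}
There are $C,\delta>0$, depending only on $r$, with the following property. Let $\nu$ be a finitely supported probability measure on the shapes of finite-index sublattices of $\Delta$. Suppose that $\nu$ is $\Gamma(\Delta,m)$-invariant and that its atoms have mass at most $\eta$. Then its discrepancy is $\ll_r(mH(\Delta))^C\eta^\delta$.
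\end{lem}

\begin{proof}
Let $G=\SL(\fa)$, $\Gamma=\Gamma(\Delta,m)$ and $H=H(\Delta)$. Let $F$ have mean zero and $\|F\|\le2$. The function $\Phi(g)=\int F(gx)\,d\nu(x)$ is defined on $G/\Gamma$, and we must bound $\Phi(1)$. All quotients of $G$ carry probability measures.

Let $\Gamma'\subset\Gamma$ be a subgroup of finite index fixing each point of the support of $\nu$. Represent two such points by lattices $\Delta_1\supset\Delta_2$ with elementary divisors $b$, where $b_1=1$. The group $\SL(\Delta_1)$ is transitive on the sublattices with these divisors, so
\[
\int_{G/\Gamma'}F(g\Delta_1)F(g\Delta_2)\,dg=\langle T_bF,F\rangle\ll b_r^{-\theta}.
\]
Given $\Delta_1$, at most $T^{r^2+1}$ lattices $\Delta_2$ have $b_r\le T$. Hence $\|\Phi\|_2^2\ll\eta T^{r^2+1}+T^{-\theta}$. A suitable choice of $T$ gives $\|\Phi\|_2^2\ll\eta^{\theta'}$ with $\theta'>0$.

By Minkowski's second theorem, the ratio of the last to the first successive minimum of $\Delta$ is $O(H^r)$. So, for a small $c>0$, the ball of radius $\rho\le cH^{-r}$ about $1\in G$ injects into $G/\Gamma$. Its image has measure $\gg\rho^{r^2}m^{-r^2}$, and $\Phi$ varies by $O(\rho)$ on it. Therefore
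\[
|\Phi(1)|\ll\rho+\big(m^{r^2}\rho^{-r^2}\eta^{\theta'}\big)^{1/2}.
\]
Take $\rho=cH^{-r}\eta^{\theta'/(2r^2)}$.
\end{proof}

\section{Units of suborders and the $p$-adic logarithm}

Put $Q=\prod_{p\in S}p$ and $e=(Q^{2n})!$. If $p\in S$ and $R$ is any $\Z_p$-order, then $u^e\in1+p^2R$ for all $u\in R^\times$. Also, $\log_p$ is a bijection from $1+p^aR$ to $p^aR$ for every $a\ge2$.

\begin{lem}\label{le:rough}
Let $R$ be an $S$-order and $\Lambda'=\{v\in\Lambda:\lambda_p(v)\in\bar R_p\text{ for all }p\in S\}$.
\begin{enumerate}
\item We have $e\Lambda(R)\subset\Lambda'$ and $e\Lambda'\subset\Lambda(R)$.
\item Suppose that Leopoldt's conjecture holds at the primes of $S$. Then $[\Lambda:\Lambda(R)]\asymp[\cO:R]$, and there is an integer $c=c(K,S)$ such that
\[
p^c\bar R_p\subset\Lambda(R)\otimes\Z_p\subset p^{-c}\bar R_p\qquad(p\in S).
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $u\in R^\times$, then $e\log_pu\in p^2R_p$. If $\psi(u)\in\Lambda'$, then $u^e\in1+p^2\cO_p$ and
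\[
\log_pu^e\in p^2\cO_p\cap(\Q_p+p^2R_p)=p^2R_p ,
\]
so $u^e\in R_p$. This proves (1).

Under the hypothesis of (2), $\Lambda\otimes\Z_p$ is a fixed lattice in $V_p$, hence commensurable with $\bar\cO_p$. Moreover $\Lambda'\otimes\Z_p=(\Lambda\otimes\Z_p)\cap\bar R_p$ for $p\in S$, and $[\Lambda:\Lambda']$ is an $S$-number. So (2) follows from (1).
\end{proof}

An error of bounded index can change a shape completely, so we also need an exact statement. For a $\Z_p$-order $R$, let $L(R)$ be the image of $\log_pR^\times$ in $V_p$.

\begin{lem}\label{le:exact}
Let $R\subset B$ be $\Z_p$-orders. Suppose that $R$ has type $a$ and defect at most $t$ in $B$, where $t\ge0$. Let $g\in\GL(\bar B)$ satisfy $g\equiv1\bmod p^{t+2}$. Then the preimage $gR\subset B$ of $g\bar R$ is an order of type $a$. If $a_1\le1$, then $gR=R$. If $a_1\ge2$, then $L(gR)=gL(R)$ and
\begin{equation}\label{eq:units}
R^\times=\{u\in(\Z_p+p^2B)^\times:\ \log_pu \bmod \Q_p\in L(R)\}.
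\end{equation}
\end{lem}

\begin{proof}
If $a_1\le1$, then $a_r\le t+2$, so $g$ fixes $\bar R$.

Let $a_1\ge2$ and $I=R\cap p^{a_1}B$. Then $R=\Z_p+I$ and $R^\times=\Z_p^\times(1+I)$. Lift $g$ to a linear automorphism of $B$ that fixes $1$ and is trivial modulo $p^{t+2}$. For $x_1,\dots,x_m\in p^{a_1}B$, both $g(x_1\cdots x_m)$ and $gx_1\cdots gx_m$ are congruent to $x_1\cdots x_m$ modulo $p^{ma_1+t+2}B$. For $m\ge2$ we have $ma_1+t+2-v_p(m)\ge2a_1+t\ge a_r$. Hence, for $x,y\in I$,
\[
gx\cdot gy\equiv g(xy),\qquad\log_p(1+gx)\equiv g\log_p(1+x)\pmod{p^{a_r}B}.
\]
Both $I$ and $gI$ contain $p^{a_r}B$. The first congruence thus shows that $gR$ is a ring. The groups $\log_p(1+I)$ and $\log_p(1+gI)$ also contain $p^{a_r}B$, so the second congruence gives $L(gR)=gL(R)$.

Finally, suppose that $\log_p(1+x)=z+\log_p(1+y)$ with $x\in p^2B$, $y\in I$ and $z\in\Q_p$. Then $z\in p^2\Z_p$, so $1+x=\exp(z)(1+y)\in R^\times$. This gives \eqref{eq:units}.
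\end{proof}

Let $B$ be an $S$-order. By Lemma \ref{le:exact}, the group
\[
U_t(B)=\prod_{p\in S}\{g\in\GL(\bar B_p):g\equiv1\bmod p^{t+2}\}
\]
acts on the $S$-orders $R\subset B$ that have defect at most $t$ in $B$ at every $p\in S$.

\begin{prop}\label{pr:main}
Suppose that Leopoldt's conjecture holds at the primes of $S$. Let $\Lambda^\flat\subset\Lambda$ be a lattice with $\Lambda^\flat\otimes\Z_p\supset2\Lambda\otimes\Z_p$ for all $p\in S$. Write $\Delta(R)=\Lambda(R)\cap\Lambda^\flat$ and $\Delta=\Delta(B)$. Let $\cF$ be a finite nonempty $U_t(B)$-stable set of orders as above, on which the index takes $\iota$ values. Then the shapes of the lattices $\Delta(R)$, $R\in\cF$, have discrepancy
\[
\ll\big(Q^tH(\Delta)\big)^C\big(\iota/|\cF|\big)^\delta ,
\]
uniformly in $B$, $\Lambda^\flat$, $t$ and $\cF$. The same bound holds with positive weights of bounded ratio that depend only on $[\Delta:\Delta(R)]$ and on the $U_t(B)$-orbit of $R$.
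\end{prop}

\begin{proof}
By Lemma \ref{le:rough}, for every $S$-order $R$ and every $p\in S$,
\begin{equation}\label{eq:sandwich}
p^{c+1}\bar R_p\subset\Delta(R)\otimes\Z_p\subset p^{-c}\bar R_p .
\end{equation}
Put $m=eQ^{t+2c+3}$ and let $\gamma\in\Gamma(\Delta,m)$. By \eqref{eq:sandwich} for $B$, we have $(\gamma-1)\bar B_p\subset p^{t+2}\bar B_p$. So $\gamma$ defines an element of $U_t(B)$. We claim that
\begin{equation}\label{eq:equivariant}
\Delta(\gamma R)=\gamma\Delta(R)\qquad(R\in\cF).
\end{equation}

The lattice $\Delta(R)$ is the intersection over $p\in S$ of the groups $\{\psi(u)\in\Delta:u\in R_p\}$, and we treat each group separately. If $a_1\le1$ at $p$, then $R_p\supset p^{t+2}B_p$, so the group contains $m\Delta$. Thus $\gamma$ fixes both the group and $R_p$. If $a_1\ge2$, then by \eqref{eq:units} the group equals
\[
\{\psi(u)\in\Delta:u\in\Z_p+p^2B_p\}\cap\lambda_p^{-1}L(R_p).
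\]
The first set contains $e\Delta$, so $\gamma$ fixes it. Also $\gamma L(R_p)=L(\gamma R_p)$ by Lemma \ref{le:exact}. This proves \eqref{eq:equivariant}. The distribution of our shapes, with or without weights, is therefore $\Gamma(\Delta,m)$-invariant.

Now let $R,R'\in\cF$ have the same index, and suppose that $\Delta(R')=z\Delta(R)$ with $z\in\Q^\times$. Comparing volumes in \eqref{eq:sandwich} shows that $v_p(z)$ is bounded for $p\in S$. So $p^{c'}\bar R_p\subset\bar R'_p\subset p^{-c'}\bar R_p$ with $c'$ bounded, which leaves $O(1)$ choices of $R'$. Every atom thus has mass $O(\iota/|\cF|)$, and Lemma \ref{le:hecke} applies.
\end{proof}

\section{Equidistribution in the cubic case}

In this section $n=3$.

\subsection{Tori of a given discriminant}

\begin{lem}\label{le:cubic}
The number of $\Z_p$-orders of index $p^k$ is $\ll p^{k/3}$, and it is $\gg p^{k/3}$ if $k\neq1$. For $t\ge0$, the number with defect greater than $t$ is $\ll p^{(k-t)/3}$.
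\end{lem}

\begin{proof}
Consider a type with $a_1+a_2=k$ and defect $\tau$, so that $a_2-a_1=(k+2\tau)/3$. The lattices of this type are $\Z_p+\Z_pp^{a_1}x+p^{a_2}\cO_p$ with $x$ primitive in $\bar\cO_p$. There are $\asymp p^{(k+2\tau)/3}$ of them, and if $\tau\le0$ they are all rings.

If $\tau>0$, then \eqref{eq:ring} says that $p^\tau$ divides $\det(1,x,x^2)$. This binary cubic form has nonzero discriminant, so the condition has probability $O(p^{-\tau})$. This leaves $O(p^{(k-\tau)/3})$ rings.

Summing over $\tau$ gives both upper bounds. For the lower bound take $a_1=\lceil k/3\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cubic}]
By Hermite's theorem, only finitely many cubic fields $K\subset\R^3$ are unramified outside $S$. We may therefore fix $K$ and consider its orders of index $f$, where $D=f^2\operatorname{disc}(K)$. If $D$ is a square, then $K$ is cyclic and Brumer's theorem applies.

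By Lemma \ref{le:cubic}, there are $\asymp f^{1/3}$ such orders if there are any. All but a proportion $O(2^{-t/3})$ of them have defect at most $t$ at each $p\in S$. Call this subset $\cF$. It is stable under $U_{t+1}(\cO)$.

We check that the function $w$ of \S\ref{ss:tori} is invariant on $\cF$ under this group. If $a_1\le1$, then $R_p$ is fixed. Otherwise $R_p$ is local with residue field $\mathbb F_p$, so $[\cO_p^\times:R_p^\times]$ depends only on the index. If $R_p=\Z_p+pR'$, then $R'$ has defect at most $t+1$, so $gR'$ is an order and $gR_p=\Z_p+p\,gR'$. Hence $w$ is invariant.

Furthermore $w(R)\asymp f\asymp[\Lambda:\Lambda(R)]$, so each weighting in the theorem has bounded ratios. Apply Proposition \ref{pr:main} with $B=\cO$, with $t+1$ in place of $t$, and with $\Lambda^\flat=\Lambda$ or $\Lambda^+$. The discrepancy of the whole family is
\[
\ll2^{-t/3}+Q^{Ct}f^{-\delta/3}.
\]
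Take $t=\lfloor\eps\log f\rfloor$ with $\eps>0$ small.
\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{th:converse}]
One direction was just proved. Suppose that Leopoldt's conjecture fails at $p$. Then $\lambda_p(\Lambda)$ lies in a line $\Q_py$, with $y$ primitive in $\bar\cO_p$.

For large $k$, put $a_1=\lceil k/3\rceil$ and $a_2=k-a_1$. Consider the orders with $\bar R_p=\Z_pp^{a_1}x+p^{a_2}\bar\cO_p$, where $x$ and $y$ are independent modulo $p$. By Lemma \ref{le:cubic} they form a proportion $\gg1$ of the orders of index $p^k$.

All of them satisfy $\bar R_p\cap\Q_py=\Z_pp^{a_2}y$. So they share the same lattice $\Lambda'$ in Lemma \ref{le:rough}(1), and there are only $O(1)$ possibilities for $\Lambda(R)$. For every large $k$, some single shape therefore has mass $\gg1$. Since $\mu$ has no atoms, the shapes do not equidistribute.
\end{proof}

\subsection{Orders of arbitrary index}

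\begin{proof}[Proof of Theorem \ref{th:count}]
The upper bound follows from the total count in \cite{DW}. For the lower bound, we build many orders of small height $H$ and then correct their shapes at the prime $5$.

A generator of the Galois group acts on $\fa$ as a rotation $\omega$ of order three. So we may identify $\Lambda$ with $\Z[\omega]$ up to similarity. Fix an integer $m\geq1$, let $Y$ be large and put $P=Y^{1/m}/2$. Let $\mathcal P$ be the set of primes $\ell\in(P,2P]$ that split in $K$ and satisfy $\ell\equiv2\bmod5$. Since $5$ is unramified in $K$, we have $|\mathcal P|\gg P/\log P$.

For $\ell\in\mathcal P$, choose two distinct homomorphisms $\pi_1,\pi_2:\cO\to\mathbb F_\ell$. They agree on an order of index $\ell$. Its unit lattice is the kernel of $\chi=\pi_1/\pi_2:\Lambda\to\mathbb F_\ell^\times$. A conjugate order has unit lattice $\ker(\chi\circ\omega)$.

Let $\Delta\subset\Lambda$ have index at most $Y$. Let $v$ be a shortest vector of $\Delta$, and let $\mathrm Nv\ll Y$ be its norm in $\Z[\omega]$. By the divisor bound, all but $P^{1-1/m+o(1)}$ primes $\ell\in\mathcal P$ satisfy $\gcd(\ell-1,\mathrm Nv)\le P^{1/m}$. Take such a prime and put $s=|\chi(\Lambda)|$. The group generated by $\chi(v)$ and $\chi(\omega v)$ contains $\chi(\mathrm Nv\cdot\Lambda)$, so it has at least $sP^{-1/m}$ elements. Hence, for some $i\in\{0,1\}$, the order $o$ of $\chi(\omega^iv)$ satisfies $o^2\ge sP^{-1/m}$.

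Put $\Delta'=\Delta\cap\ker(\chi\circ\omega^i)$, which has index at most $s\le2P$ in $\Delta$. If the second minimum of $\Delta$ is at least $2P|v|$, then $\min(\Delta')=o|v|$. If not, then $H(\Delta)^2\le2P$. In both cases
\[
H(\Delta')^2\le\max\big(4P^2,\ P^{1/m}H(\Delta)^2\big).
\]

Start from $\Lambda$ and repeat this step $m$ times with distinct primes, intersecting the corresponding orders. We obtain $\gg_mY/(\log Y)^m$ orders $R'$ whose indices are distinct, at most $Y$, and prime to $5$. They satisfy $H(\Lambda(R'))\ll P^{3/2}$ and $5\nmid[\Lambda:\Lambda(R')]$.

Apply Proposition \ref{pr:main} with $S=\{5\}$, $B=\cO$, $t=0$ and $\Lambda^\flat=\Lambda(R')$ to all the orders $R$ of type $(j,2j)$. The lattices $\Lambda(R\cap R')$ have discrepancy $\ll P^{3C/2}5^{-j\delta}$. Take $5^j\asymp P^{2C/\delta}$. For large $Y$, one of these lattices then has its shape in $U$.

This gives $\gg_mY/(\log Y)^m$ orders of index $\ll Y^{1+6C/(\delta m)}$ with shape in $U$. Since $m$ is arbitrary, the theorem follows.
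\end{proof}

\section{Equidistribution in every degree}

\subsection{The type of a typical order}
Put $\kappa=\frac12\lfloor r^2/4\rfloor$. Consider the type with $\lfloor r/2\rfloor$ entries equal to $k$ and the others equal to $\lceil k/2\rceil$. All lattices of this type are rings, so $\gg p^{\kappa k}$ orders contain $p^k\cO_p$. We show that this is nearly sharp. Write
\[
\tau^*(a)=a_r-2a_1\quad\text{if }r\ne3,\qquad\tau^*(a)=a_2-2a_1\quad\text{if }r=3 .
\]

\begin{prop}\label{pr:count}
The number of $\Z_p$-orders containing $p^k\cO_p$ is $p^{\kappa k+o(k)}$. For every $\eps>0$ there is $\eps'>0$ such that only $O_\eps(p^{(\kappa-\eps')k})$ of them have $\tau^*(a)>\eps k$.
\end{prop}

We need two lemmas. Call a pair $(a,d)$ of real arrays \emph{admissible} if $0=a_0\le a_1\le\dots\le a_r$ and, for distinct $i,j,l\in\{0,\dots,r\}$,
\[
0\le d_{ij}=d_{ji}\le a_{\max(i,j)},\qquad d_{ij}\ge\min(d_{il},d_{lj}).
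\]
For $i\ge1$ put $D_i=\max_{j<i}d_{ij}$ and
\[
h_i'=\sum_{0\le j<i}\min(a_i-a_j,d_{ij})-D_i,\qquad
h_i''=\sum_{1\le j<i}\big(a_i-\max(a_j,D_i)\big).
\]
Let $h(a,d)=\sum_{i=1}^r\min(h_i',h_i'')$. This function is continuous and homogeneous of degree one.

\begin{lem}\label{le:split}
Let $\fo$ be the ring of integers of a $p$-adic field, with uniformizer $\pi$ and residue field of size $q>n^2$. The number of $\fo$-orders in $\fo^n$ of type $a$ with respect to $\pi$ is $\ll_n\sum_dq^{h(a,d)}$. The sum is over the integer arrays $d$ with $(a,d)$ admissible.
\end{lem}

\begin{proof}
Number the coordinates $0,\dots,r$. Apply Gaussian elimination, always choosing a pivot of least valuation. After a permutation of the coordinates, the order $R$ has a basis
\[
e_0=1,\qquad e_j=\pi^{a_j}(0,\dots,0,1,*,\dots,*),
\]
where the entry $1$ is in position $j$ and the stars are integral. Put $d_{ij}=\min_{y\in R}v_\pi(y_i-y_j)$. Then $(a,d)$ is admissible. Fix the permutation and $d$.

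Let $R_i$ be the projection of $R$ to the coordinates $0,\dots,i$. Then
\[
R_i=\{(y,z)\in R_{i-1}\times\fo:\ z\equiv\varphi(y)\}
\]
for an $\fo$-algebra homomorphism $\varphi:R_{i-1}\to\fo/\pi^{a_i}$ such that $\pi^{a_j}$ divides $\varphi(e_j)$. It suffices to show that, given $R_{i-1}$, there are $\ll q^{\min(h_i',h_i'')}$ choices of $\varphi$.

Modulo $\pi^{D_i}$, the map $\varphi$ is a coordinate projection specified by $d$. So $\varphi(e_j)$ is known modulo $\pi^{\max(a_j,D_i)}$. This gives the bound $q^{h_i''}$.

For the other bound, consider $x=\sum_{l<i}\lambda^le_l$, where $\lambda$ runs through $n^2$ fixed elements of $\fo$ with distinct residues. If $d_{ij}<a_i$, then $\pi^{-d_{ij}}(\varphi(x)-x_j)$ reduces to a nonzero polynomial in $\lambda$ of degree less than $n$. So for one of our $\lambda$, the value $z=\varphi(x)$ satisfies $v_\pi(z-x_j)=d_{ij}$ for all these $j$. There are at most $n^2q^{a_i-D_i}$ choices of the pair $(x,z)$.

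Fix such a pair. Let $\mathcal M$ be the module of linear maps $\phi:R_{i-1}\to\fo/\pi^{a_i}$ such that $\pi^{a_j}$ divides $\phi(e_j)$ and $\phi(xy)=z\phi(y)$ for all $y$. We have $xe_j\in x_je_j+\sum_{l>j}\fo e_l$. So the values $\phi(e_l)$ with $l>j$ determine $(x_j-z)\phi(e_j)$, and therefore
\[
|\mathcal M|\le\prod_{0\le j<i}q^{\min(a_i-a_j,d_{ij})}.
\]
By linearity, at most $q^{-a_i}|\mathcal M|$ elements of $\mathcal M$ satisfy $\phi(1)=1$. In total there are at most $n^2q^{h_i'}$ choices of $\varphi$.
\end{proof}

\begin{lem}\label{le:optimum}
If $(a,d)$ is admissible and $a_r\le1$, then $h(a,d)\le\kappa$. Equality implies $\tau^*(a)\le0$.
\end{lem}

\begin{proof}
Fix $i$. For $\theta>0$ put
\[
C_\theta=\{j<i:d_{ij}>\theta\},\qquad J_\theta=\{j<i:\min(a_j,a_i-a_j)>\theta\}.
\]
Let $C'_\theta$ be $C_\theta$ with its least element removed, if it has one. For $j\in C'_\theta$, admissibility gives $a_j\ge D_j>\theta$. Since $C_\theta$ is nonempty exactly when $\theta<D_i$,
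\begin{equation}\label{eq:layers}
h_i'\le\int_0^\infty|C'_\theta\cap J_\theta|\,d\theta\le\int_0^\infty|J_\theta|\,d\theta=\sum_{1\le j<i}\min(a_i-a_j,a_j).
\end{equation}

Next, $\min(a_i-a_j,a_j)\le\min(a_i-a_j,1-a_i+a_j)$. The right side is the measure of the set of $\theta\in(0,\frac12)$ for which $(\theta,\theta+\frac12]$ contains exactly one of $a_i$ and $a_j$. Let $c(\theta)$ be the number of $i\ge1$ with $a_i$ in that interval. Then
\[
h(a,d)\le\int_0^{1/2}c(\theta)\big(r-c(\theta)\big)\,d\theta\le\kappa .
\]

Suppose that equality holds. If $a_1\ge\frac12$ there is nothing to prove, so let $a_1<\frac12$. Equality forces $|c(\theta)-r/2|\le\frac12$ almost everywhere. Equality for the pair $(1,i)$ forces $a_i\le2a_1$ or $a_i=1$. In particular $a_1>0$, since otherwise $c=0$.

For $\theta$ just below $a_1$, the number $c(\theta)$ counts all $a_i<1$. For $\theta$ just below $\frac12$, it counts those in $[\frac12,1)$. These two values differ, so $r$ is odd, $a_2\ge\frac12$, and exactly $(r+1)/2$ of $a_1,\dots,a_r$ are less than $1$. If $r=3$, this gives $a_2<1$, and so $a_2\le2a_1$ as required.

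Let $r\ge5$, so that $a_r=1$. Taking $\theta$ near $0$ shows that at least two of $a_1,\dots,a_r$ are at most $\frac12$. Thus $a_2=\frac12\le2a_1$. Now take $i=r$. For $a_1<\theta<\frac12$ we have $2\in J_\theta$, so equality in \eqref{eq:layers} gives $2\in C'_\theta$ for almost all such $\theta$. Hence $D_2>a_1$, and
\[
h_2''<a_2-a_1=\min(a_2-a_1,a_1).
\]
This contradicts equality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:count}]
We reduce to the split case by resolution of singularities, in the manner of Igusa \cite{Igu}. Choose a finite extension $E/\Q_p$ that splits $K$ and has residue field of size $q>n^2$. Let $\fo$ be its ring of integers, $s$ its degree and $e_E$ its ramification index, so that $q^{e_E}=p^s$. Fix a type with $a_r\le k$, where $k\ge1$. Let $Y(\Z_p)\subset\GL_r(\Z_p)$ and $Y(\fo)\subset\GL_r(\fo)$ be the sets defined by \eqref{eq:ring}. We claim that
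\begin{equation}\label{eq:transfer}
\vol Y(\fo)\gg\big(k^{-r^2}\vol Y(\Z_p)\big)^s .
\end{equation}

By Hironaka's theorem, there is a proper birational morphism over $\Q_p$ from a smooth variety to $\GL_r$ under which the Jacobian and all nonzero $c_{ij}^l$ are locally units times monomials. Cover the compact preimage of $\GL_r(\Z_p)$ by finitely many such charts, with coordinates $y\in\Z_p^{r^2}$. Take them so small that they extend injectively to $y\in\fo^{r^2}$, map into $\GL_r(\fo)$, and have units of constant absolute value there. These choices do not depend on $a$.

In each chart, the preimage of $Y(\Z_p)$ is a union of polydiscs $\{|y_u|\le|p|^{m_u}\text{ for all }u\}$ with $0\le m_u\le k+O(1)$. So one of these polydiscs has an image of volume $\gg k^{-r^2}\vol Y(\Z_p)$. This volume is $\asymp p^{-\sum(1+b_u)m_u}$, where the $b_u$ are the exponents of the Jacobian. The $\fo$-points of the same polydisc map into $Y(\fo)$, with an image of volume $\asymp p^{-s\sum(1+b_u)m_u}$. This proves \eqref{eq:transfer}.

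Let $N_p(a)$ be the number of $\Z_p$-orders of type $a$. Multiply \eqref{eq:transfer} by the number of $\fo$-lattices of type $e_Ea$. We find that $\cO_p\otimes\fo$ has $\gg(k^{-r^2}N_p(a))^s$ suborders of that type. Since $\cO_p\otimes\fo$ is a fixed order in $\fo^n$, they have type $e_Ea+O(1)$ in $\fo^n$. Lemmas \ref{le:split} and \ref{le:optimum} now give $N_p(a)\ll k^{O(1)}p^{\kappa k}$.

The admissible pairs with $a_r\le1$ and $\tau^*(a)\ge\eps/2$ form a compact set. By Lemma \ref{le:optimum}, $h\le\kappa-2\eps'$ on this set for some $\eps'>0$. The same argument therefore gives $N_p(a)\ll_\eps k^{O(1)}p^{(\kappa-2\eps')k}$ when $\tau^*(a)>\eps k$. Summing over the $O(k^r)$ types completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all} for $n\ne4$]
Let $t=\lceil\eps\log_2N\rceil$. Let $\cF$ be the set of orders that contain $N\cO$ and have defect at most $t$ at every $p\in S$.

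If $v_p(N)\le t$, the condition at $p$ is automatic. Otherwise, by Proposition \ref{pr:count}, it fails for a proportion $\ll_\eps p^{-\eps'v_p(N)}\le N^{-\eps\eps'}$ of the orders. So for large $N$ we have $|\cF|\gg N^\kappa$. The set $\cF$ is $U_t(\cO)$-stable, and the index takes $N^{o(1)}$ values on it.

By Proposition \ref{pr:main} with $\Lambda^\flat=\Lambda$ or $\Lambda^+$, the whole family has discrepancy
\[
\ll_\eps N^{-\eps\eps'}+N^{C\eps\log_2Q-\kappa\delta+o(1)}.
\]
This is a power saving when $\eps$ is small.
\end{proof}

\subsection{The quartic case}
Now let $r=3$, so that $\kappa=1$. We keep the hypothesis of Theorem \ref{th:all}.

\begin{lem}\label{le:quartic}
\begin{enumerate}
\item For every type, $N_p(a)\ll p^{a_3}$. If $a_2\le2a_1\le a_3\le a_1+a_2$, then $N_p(a)\gg p^{a_3}$.
\item Prescribe a type at each $p\in S$, with all entries at most $k$, where $k\ge1$. For $T\ge1$, the number of $S$-orders of these types with $H(\Lambda(R))>T$ is $\ll k^{|S|}T^{-\delta'}\prod_{p\in S}p^{a_3(p)}$, where $\delta'=\delta'(S)>0$.
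\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Counting.}
A uniformly random lattice of type $a$ is
\[
\bar R=\Z_pp^{a_1}x+p^{a_2}\ker\xi+p^{a_3}\bar\cO_p ,
\]
where $\xi$ is a random primitive linear form on $\bar\cO_p$ and $x$ is a random primitive vector of $\ker\xi$. There are $\asymp p^{2(a_3-a_1)}$ such lattices. Put $\tau=\max(a_3-2a_1,0)$. By \eqref{eq:ring}, a ring must satisfy
\begin{equation}\label{eq:event}
\xi(x^2)\equiv0\pmod{p^\tau}.
\end{equation}
In the range stated in (1), this condition is also sufficient. For fixed $x$ it is one linear congruence on $\xi$, so it has probability $\gg p^{-\tau}$. This gives the lower bound.

Write $\xi=\sum_{i=0}^3\xi_i\sigma_i$, where the $\sigma_i$ are the homomorphisms $K_p\to\overline{\Q}_p$ and $\sum\xi_i=0$. Complete $1$ and a basis of $\ker\xi$ to a basis of $\cO_p$, and compute the determinant of the form $\xi(xy)$ in it. This shows that the binary quadratic form $\xi(x^2)$ on $\ker\xi$ has a discriminant of absolute value $\asymp\mathfrak d(\xi)=|\xi_0\xi_1\xi_2\xi_3|$. By factoring this form into linear forms, we get
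\begin{equation}\label{eq:givenxi}
\mathrm{Prob}\big(\text{\eqref{eq:event} holds}\mid\xi\big)\ll p^{-\tau}\mathfrak d(\xi)^{-1/2}.
\end{equation}
The four lines $\xi_i=0$ of the projective plane are in general position. So, near each of its zeros, $\mathfrak d$ is comparable to the absolute value of a linear form or of a nondegenerate binary quadratic form. In particular $\mathfrak d^{-3/4}$ is integrable. Hence \eqref{eq:event} has probability $O(p^{-\tau})$. Since $2(a_3-a_1)-\tau\le a_3$, this proves (1).

\textbf{Lattices containing a given vector.}
Let $0<\beta\le1$. Call $\xi$ \emph{good} if $|\sum_{i\in I}\xi_i|\ge\beta$ for every nonempty proper subset $I$ of $\{0,1,2,3\}$. The other forms have measure $O(\beta)$. By \eqref{eq:givenxi} and H\"older's inequality, they contribute $O(p^{-\tau}\beta^{1/3})$ to the probability of \eqref{eq:event}.

If $\xi$ is good, then $\mathfrak d(\xi)\ge\beta^4$, and the norm $\zeta=\|1\wedge x\wedge x^2\|$ is $\gg\beta$. Indeed, two of the numbers $\sigma_i(x)$ are at distance $\asymp1$. The Vandermonde minors show that each of the others is within $O(\zeta)$ of one of these two. The equation $\xi(x)=0$ then gives $|\sum_{i\in I}\xi_i|\ll\zeta$ for some $I$.

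Let $y\in\bar\cO_p$ be primitive and $j\ge0$. We claim that
\begin{equation}\label{eq:vector}
\mathrm{Prob}\big(\text{\eqref{eq:event} holds, $\xi$ is good, }p^jy\in\bar R\big)\ll\beta^{-3}p^{-\tau}p^{3j-a_1-a_2-a_3}.
\end{equation}
Put $s_1=\max(a_2-j,0)$, $s_2=\max(a_3-j,0)$ and $s=\min(s_1,\tau)$, and fix a lift of $y$ to $\cO_p$. On the event in question, $j\ge a_1$ and $x$ is proportional to $y$ modulo $p^{s_1}$. Moreover
\[
\xi(y)\equiv0\pmod{p^{s_2}},\qquad\xi(y^2)\equiv0\pmod{p^s}.
\]
If the event is nonempty, then either $\|1\wedge y\wedge y^2\|\gg\beta$ or $p^{-s_1}\gg\beta$. In both cases the two congruences have probability $\ll\beta^{-1}p^{-s_2-s}$. Given a good $\xi$, the conditions on $x$ have probability $\ll\beta^{-2}p^{-\max(s_1,\tau)}$ by \eqref{eq:givenxi}. The product of these bounds is $\beta^{-3}p^{-\tau-s_1-s_2}$. Since $s_1+s_2\ge a_1+a_2+a_3-3j$, this proves \eqref{eq:vector}.

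\textbf{Short units.}
Choose the lattices independently at the primes of $S$, and let $f$ be their common global index. Suppose that they define an order with $H(\Lambda(R))>T$. By Lemma \ref{le:rough}, there is a nonzero $v\in\Lambda$ with $|v|\ll f^{1/3}/T$ and $\lambda_p(v)\in\bar R_p$ for all $p\in S$.

Write $\lambda_p(v)=p^{j_p}y_p$ with $y_p$ primitive, and put $m=\prod p^{j_p}$. By Leopoldt's conjecture, $v\in(m/m_0)\Lambda$ for a fixed integer $m_0$. So there are $O(k^{|S|})$ possible values of $m$, and $O(f/(Tm)^3)$ vectors $v$ for each of them. Sum \eqref{eq:vector} over these vectors and add the contribution of the forms that are not good. The probability of obtaining an order with $H(\Lambda(R))>T$ is
\[
\ll\big(\beta^{1/3}+k^{|S|}\beta^{-3|S|}T^{-3}\big)\prod_{p\in S}p^{-\tau(p)} .
\]
Taking $\beta=T^{-1/(3|S|)}$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all} for $n=4$]
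Choose $p\in S$ with $k=v_p(N)$ maximal, so that $k\to\infty$. Put $j=\lfloor\sqrt k\rfloor$. Call a type \emph{interior} if $a_2+j\le2a_1$ and $a_2+j<a_3$.

By Lemma \ref{le:quartic}(1), $\gg k^2p^k$ orders contain $p^k\cO_p$. By the same lemma, $\ll(\eps k+j)kp^k$ of them have a type that is not interior and satisfies $a_2-2a_1\le\eps k$. By Proposition \ref{pr:count}, those with $a_2-2a_1>\eps k$ are negligible. Since $\eps$ is arbitrary, all but a proportion $o(1)$ of our orders have interior type at $p$.

Let $R$ be such an order. Define $B$ by $B_\ell=R_\ell$ for $\ell\ne p$ and
\[
\bar B_p=p^{-j}\bar R_p+p^{a_3-2j}\bar\cO_p .
\]
Its type at $p$ is $a'=(a_1-j,a_2-j,a_3-2j)$, which satisfies $0\le a'_1\le a'_2<a'_3$ and $a'_2\le2a'_1$. The only conditions in \eqref{eq:ring} for $a'$ that are not automatic concern $c^3_{11}$, $c^3_{12}$ and $c^3_{22}$. These are the same as for $a$, so $B$ is an order.

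Choose a basis $f_i=p^{a'_i}v_i$ of $\bar B_p$, where $(v_i)$ is a basis of $\bar\cO_p$. The orders of type $a$ that give rise to $B$ are exactly those with
\[
\bar R_p=p^j\langle f_1+z_1f_3,\ f_2+z_2f_3,\ p^jf_3\rangle,\qquad z_1,z_2\in\Z/p^j .
\]
All these lattices are rings, because they have type $(j,j,2j)$ in $B_p$. They form a $U_0(B)$-stable set $\cF_B$ with $p^{2j}$ elements. By Proposition \ref{pr:main} with $\Lambda^\flat=\Lambda$ or $\Lambda^+$, this set has discrepancy $\ll H(\Lambda(B))^Cp^{-2j\delta}$.

Put $T=p^{j\delta/C}$. The discrepancy of $\cF_B$ tends to $0$ uniformly when $H(\Lambda(B))\le T$. For the remaining $B$, apply Lemma \ref{le:quartic}(2) and sum over the $O(k^{3|S|})$ choices of types. Since $a'_3+2j=a_3$, the corresponding sets $\cF_B$ contain $\ll k^{4|S|}T^{-\delta'}N=o(N)$ orders in total. The whole family has $\gg N$ members, so it equidistributes.
\end{proof}

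\end{document}
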